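\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\defin}[1]{\textbf{\textit{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\title[Non almost finite actions from a union bound]{Non almost finite actions of wreath products from a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joseph proved that $\Z^d\wr\Lambda$, for $\Lambda$ a nontrivial finitely generated torsion-free nilpotent group, has minimal, topologically free, profinite actions on the Cantor space that are not almost finite. We give a short proof. The action is the orbit closure of one explicit point in a product of imprimitive actions of finite wreath products, and the only estimate in the construction is $\sum_{n\geq1}3^{-n}=1/2$. The same argument proves the extension of Joseph's result due to Hirshberg and Wu.
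\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Almost finiteness is a tiling property for actions of amenable groups. Kerr \cite{Kerr} showed that the crossed product of a free, minimal, almost finite action is $\mathcal Z$-stable, which brings it within the scope of the classification of simple nuclear $\mathrm C^*$-algebras. Free actions on the Cantor space are almost finite when the group is infinite and elementary amenable \cite{KN}, and a recent preprint of Glasner and Liu \cite{GL} extends this to all countably infinite amenable groups. Simplicity of the crossed product of a minimal action, however, only calls for topological freeness. Joseph discovered that under this weaker assumption almost finiteness can fail. The purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[{Joseph \cite[Thm.~1.1]{Jos}}]\label{thm.main}
For every $d\geq1$ and every nontrivial finitely generated torsion-free nilpotent group $\Lambda$, the group $\Z^d\wr\Lambda$ has a minimal, topologically free, profinite action on the Cantor space which is not almost finite.
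\end{thm}

An action on the Cantor space is \defin{profinite} if each clopen set has only finitely many translates, and \defin{topologically free} if the points with trivial stabilizer form a comeager set. The nontriviality of $\Lambda$ is implicit in \cite{Jos} and cannot be omitted: a minimal topologically free action of $\Z^d$ on the Cantor space is free, hence almost finite by \cite{KN}.

The obstruction to almost finiteness is a fixed point set of positive measure. We write $\Fix(\gamma)$ for the set of points fixed by a group element $\gamma$. Following \cite{Jos2}, a minimal action with an ergodic invariant probability measure $\mu$ is called \defin{allosteric} if it is topologically free and $\mu(\Fix(\gamma))>0$ for some $\gamma\neq e$. Such actions were found for free products by Bergeron and Gaboriau \cite{BG}, and independently for free groups by Ab\'ert and Elek \cite{AE}. The first amenable examples are those of \cite{Jos}, where $\Z^d\wr\Lambda$ is treated for $\Lambda$ residually $p$-finite for infinitely many primes $p$. Their crossed products were shown to be $\mathcal Z$-stable in \cite{GGGKN}. Hirshberg and Wu \cite[Cor.~11.3]{HW} generalized Joseph's construction and removed the hypothesis on primes. We prove the result in their generality, since this costs nothing.

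\begin{thm}\label{thm.wreath}
Let $A$ and $\Lambda$ be countable residually finite groups, with $A$ abelian and nontrivial and $\Lambda$ infinite. Then $A\wr\Lambda$ has a profinite allosteric action on the Cantor space.
\end{thm}

Both \cite{Jos} and \cite{HW} construct finite index subgroups of the wreath product and check a criterion on the proportion of fixed cosets along an inverse system. In \cite{Jos}, each nontrivial group element receives its own prime and its own subgroup. The indices are computed in order to see that the resulting finite actions are independent, the fixed cosets are counted, and the proportions are multiplied.

The proof below needs none of these steps. It rests on two observations. First, the standard imprimitive action of a finite wreath product already has the required feature, namely that a single lamp acts nontrivially on at most one block. Second, it is unnecessary to know how the finite actions are correlated: on any closed invariant subset of their product, a union bound controls the set of points moved by that lamp. We may therefore take the orbit closure of any point with trivial stabilizer, without ever determining what this closure is, and such a point can be written down directly.

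For $\Z\wr\Z$ the entire construction is as follows. The shift $t$ and the lamp $s$ act on $\Z/n!\Z\times\Z/3^n\Z$ by
\[
t(a,q)=(a,q+1),\qquad
s(a,q)=\begin{cases}(a+1,q)&\text{if }q=0,\\ (a,q)&\text{if }q\neq0.\end{cases}
\]
In the product of these sets over $n\geq1$, take the orbit closure of $((0,k_n))_{n\geq1}$, where the sequence $(k_n)$ visits each integer infinitely often. This point has trivial stabilizer, while $s$ moves a set of measure at most $\sum_{n\geq1}3^{-n}=1/2$.

Several ingredients come from earlier work. The passage from allostery to the failure of almost finiteness (Lemma~\ref{lem.fix}) is Joseph's, as is the use of lamp sums over cosets to obtain allostery. The finite quotients of $A\wr\Lambda$ defined by these sums go back to Gruenberg's work on residual finiteness \cite{Gru}. Ab\'ert and Elek \cite{AE} already use the orbit of a point in a product of finite actions where one generator has small support; they control the size of that orbit by means of distinct primes. Lemma~\ref{lem.closure} is standard. Both lemmas are proved below, and the new construction occupies Section~\ref{sec.wreath}.

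\section{Almost finiteness and fixed points}

We work with the definition for zero-dimensional spaces that is used in \cite{Jos}.

\begin{df}
An action of a countable group $\Gamma$ on the Cantor space $X$ is \defin{almost finite} if, given a nonempty finite set $K\subseteq\Gamma$ and $\varepsilon>0$, one can find a partition
\[
X=\bigsqcup_{i=1}^m\ \bigsqcup_{t\in S_i}tV_i
\]
in which each $V_i$ is clopen and each $S_i\subseteq\Gamma$ is finite with $|KS_i\triangle S_i|<\varepsilon|S_i|$.
\end{df}

\begin{lem}[{\cite[Lem.~2.2]{Jos}}]\label{lem.fix}
If $\Gamma\curvearrowright X$ is almost finite and $\mu$ is an invariant probability measure, then $\mu(\Fix(\gamma))=0$ for all $\gamma\neq e$.
\end{lem}

\begin{proof}
Take a partition as above for $K=\{\gamma\}$ and $\varepsilon>0$. If $t\in S_i$ and $tV_i$ meets $\Fix(\gamma)$, then $tV_i$ meets $\gamma tV_i$, and disjointness forces $\gamma t\notin S_i$. This happens for at most $|\gamma S_i\setminus S_i|<\varepsilon|S_i|$ values of $t$. Hence $\mu(\Fix(\gamma))\leq\varepsilon\sum_i|S_i|\mu(V_i)=\varepsilon$.
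\end{proof}

In Kerr's original definition \cite[Def.~8.2]{Kerr} the sets $tV_i$ are open and may leave a remainder, whose $\mu$-measure can be made arbitrarily small. The same proof applies, so our conclusions hold for that definition too.

\section{Profinite actions as orbit closures}

\begin{lem}\label{lem.closure}
Let a countably infinite group $\Gamma$ act on finite sets $Y_1,Y_2,\dots$, and diagonally on $Y\coloneqq\prod_nY_n$. Suppose that $y\in Y$ has trivial stabilizer. Then $X\coloneqq\overline{\Gamma y}$ is a Cantor space, and $\Gamma\curvearrowright X$ is minimal, topologically free, profinite and uniquely ergodic.
\end{lem}

\begin{proof}
Let $G$ be the closure of the image of $\Gamma$ in the compact group $\prod_n\Sym(Y_n)$, which acts continuously on $Y$. For any $x\in Y$, the orbit $Gx$ is compact and $\Gamma x$ is dense in it, so $\overline{\Gamma x}=Gx$. Thus $X$ is a single $G$-orbit and $\Gamma\curvearrowright X$ is minimal. By density, a $\Gamma$-invariant probability measure on $X$ is $G$-invariant, and there is exactly one such measure, the image of the Haar measure of $G$.

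The set $\bigcap_{\gamma\neq e}(X\setminus\Fix(\gamma))$ is a $G_\delta$ containing the dense orbit $\Gamma y$, so the action is topologically free. The space $X$ is infinite, compact and homogeneous, so it has no isolated point. Being closed in $Y$, it is a Cantor space. Finally, by compactness, membership in a given clopen subset of $X$ depends only on the first $N$ coordinates, for some $N$. The same $N$ works for all its translates, so there are finitely many of them.
\end{proof}

\section{Allosteric actions of wreath products}\label{sec.wreath}

Let $A$ be an abelian group, written additively. The elements of the \defin{wreath product} $A\wr\Lambda$ are the pairs $(f,\lambda)$ with $\lambda\in\Lambda$ and $f\colon\Lambda\to A$ finitely supported. They multiply by
\[
(f,\lambda)(f',\lambda')=(f+\lambda f',\lambda\lambda'),
\qquad\text{where }(\lambda f')(\xi)\coloneqq f'(\lambda^{-1}\xi).
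\]
For $q\subseteq\Lambda$ we put $f[q]\coloneqq\sum_{\xi\in q}f(\xi)$. This is additive in $f$, and $(\lambda f)[\lambda q]=f[q]$.

\begin{proof}[Proof of Theorem~\ref{thm.wreath}]
By residual finiteness there are decreasing sequences $(A_n)_{n\geq1}$ and $(\Lambda_n)_{n\geq1}$ of finite index normal subgroups of $A$ and $\Lambda$, each with trivial intersection. As $\Lambda$ is infinite, we may pass to a subsequence and assume that $[\Lambda:\Lambda_n]\geq3^n$. Let $\Gamma\coloneqq A\wr\Lambda$ act on the finite set $Y_n\coloneqq A/A_n\times\Lambda/\Lambda_n$ by
\begin{equation}\label{eq.action}
(f,\lambda)\cdot(a,q)\coloneqq\big(a+f[\lambda q],\ \lambda q\big).
\end{equation}
This is an action because $(f+\lambda f')[\lambda\lambda'q]=f[\lambda\lambda'q]+f'[\lambda'q]$. Choose a sequence $(\xi_n)_{n\geq1}$ in which every element of $\Lambda$ occurs infinitely often, and set
\[
y\coloneqq\big((0,\xi_n\Lambda_n)\big)_{n\geq1}\in\prod_{n\geq1}Y_n.
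\]

\begin{claim}\label{claim.free}
The stabilizer of $y$ is trivial.
\end{claim}

\begin{cproof}
Suppose that $(f,\lambda)$ fixes $y$. Then $\lambda\xi_n\Lambda_n=\xi_n\Lambda_n$ for all $n$, so $\lambda\in\bigcap_n\Lambda_n=\{e\}$ by normality. Formula \eqref{eq.action} now gives $f[\xi_n\Lambda_n]\in A_n$ for all $n$. Let $\xi\in\Lambda$. For $n$ large, the coset $\xi\Lambda_n$ misses the finite set $\supp(f)\setminus\{\xi\}$, so $f[\xi\Lambda_n]=f(\xi)$. Since $\xi=\xi_n$ infinitely often, $f(\xi)$ lies in infinitely many $A_n$ and is therefore $0$.
\end{cproof}

By Lemma~\ref{lem.closure}, $X\coloneqq\overline{\Gamma y}$ is a Cantor space on which $\Gamma$ acts minimally, topologically freely and profinitely, with a unique, hence ergodic, invariant probability measure $\mu$. Let $s\coloneqq(g,e)\in\Gamma$, where $g$ has support $\{e\}$. Then $s$ is nontrivial, and the next claim finishes the proof.

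\begin{claim}\label{claim.fix}
We have $\mu(\Fix(s))\geq1/2$.
\end{claim}

\begin{cproof}
Write the points of $X$ as $x=((a_n,q_n))_{n\geq1}$. By \eqref{eq.action}, $s$ fixes $x$ unless $q_n=\Lambda_n$ for some $n$. The map $x\mapsto q_n$ is equivariant and $\Gamma$ acts transitively on $\Lambda/\Lambda_n$, so this map sends $\mu$ to the uniform measure. Hence
\[
\mu(X\setminus\Fix(s))\leq\sum_{n\geq1}\frac1{[\Lambda:\Lambda_n]}\leq\sum_{n\geq1}3^{-n}=\frac12.\qedhere
\]
\end{cproof}
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
A nontrivial torsion-free group is infinite. By a theorem of Hirsch, polycyclic groups are residually finite \cite[5.4.17]{Rob}; this covers finitely generated nilpotent groups, and so both $\Lambda$ and $\Z^d$. Theorem~\ref{thm.wreath} therefore provides a minimal, topologically free, profinite action of $\Z^d\wr\Lambda$ on the Cantor space in which a nontrivial element fixes a set of positive invariant measure. By Lemma~\ref{lem.fix}, this action is not almost finite.
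\end{proof}

\begin{rem}
These actions also have dynamical comparison, by the argument of \cite[Lem.~2.4]{Jos}. Let $U,V\subseteq X$ be clopen with $\mu(U)<\mu(V)$. For $N$ large, both are unions of fibers of the projection $X\to Y_1\times\dots\times Y_N$. The nonempty fibers are clopen and are permuted transitively by $\Gamma$, so they have equal measure. Thus $U$ contains fewer of them than $V$, and those in $U$ can be translated onto distinct fibers in $V$. This recovers \cite[Cor.~2.5]{Jos} as well.
\end{rem}

\end{document}
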